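\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand\ak{{\mathbb A}_K}
\newcommand\OO{{\mathcal O}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A short proof of ergodicity of the action of $K^*$ on $\ak$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagarias and Neshveyev deduced from equidistribution theorems for prime ideals that the multiplicative group of a global field $K$ acts ergodically on the adele ring $\ak$. We show that the result follows from the convergence of Riemann sums and an identity between geometric series. The proof is the same for number fields and function fields, and its arithmetic input is that $K$ is a cocompact lattice in $\ak$ and that the Euler product for $\zeta_K(s)$ has abscissa of convergence~$1$ and diverges there.
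\end{abstract}


\maketitle

\section*{Introduction}

The multiplicative group of a global field $K$ acts on the ideles with discrete orbits, and integration over the quotient is the basis of Tate's treatment of $L$-functions~\cite{Ta}. Its action on the whole adele ring $\ak$, which underlies Connes' work on the zeros of these functions~\cite{Con}, is of the opposite kind: it is ergodic. For $K=\Q$ this comes out of the phase transition theorem of Bost and Connes~\cite{BC}, see~\cite{N1}. For arbitrary $K$ it is a theorem of Lagarias and Neshveyev~\cite{LN}. The purpose of this note is to give a short elementary proof of their theorem.

The earlier proofs known to us rest on the distribution of primes. The prime number theorem for $\Q$, and the prime ideal theorem in the partial result for number fields in~\cite{N2}, are used to produce many pairs of primes with nearly a prescribed ratio of norms, a method going back to Blackadar~\cite{Bl}. In~\cite{LN} the problem is translated into one about groups of ideals, and then, by a theorem of Feldman and Moore, into the computation of the asymptotic range of a cocycle. For number fields this computation uses equidistribution of prime ideals, and thus the nonvanishing of all Hecke $L$-functions on the line $\operatorname{Re}s=1$. For function fields it uses class field theory and the Chebotarev density theorem.

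None of these tools is needed below. If $g$ is an idele of small norm, then $Kg$ is a fine lattice in $\ak$, so the orbit $K^*g$ is nearly equidistributed. This is of no immediate use, because the ideles form a null set. The observation that makes it useful is that, up to a harmless density, the Haar measure is an average of multiplicative translates of a measure carried by the ideles, and mostly by ideles of small norm. The translations are by adeles that need not be invertible, but they commute with $K^*$, and this is all that matters.

The ingredients are known, and only their combination appears to be new. Lemma~\ref{lmink} is Minkowski's pigeonhole argument in its adelic form, as in~\cite{Ca}. Unfolding an integral over the ideles into sums over $K^*$ is Tate's device~\cite{Ta}, and Connes~\cite{Con} considers such sums for functions of integral zero. The measures $\nu_s$ of Section~\ref{s3} come from the Bost--Connes system~\cite{BC,N1}. Lemma~\ref{lfactor} is a variant of the couplings of the distributions $n^{-s}/\zeta(s)$, for different $s$, that are known as zeta processes; see Ehm~\cite{Ehm} and Alexeev et al.~\cite{Al}.

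\bigskip

\section{Main result}\label{s1}

Throughout, $K$ is a number field or a function field in one variable over a finite field, and $\mu$ is an additive Haar measure on $\ak$.

\begin{theorem}[Lagarias--Neshveyev]\label{tmain1}
If a measurable set $E\subset\ak$ is invariant under multiplication by $K^*$, then $\mu(E)=0$ or $\mu(\ak\setminus E)=0$.
\end{theorem}

For a non-Archimedean place $v$ we write $\OO_v\subset K_v$ for the valuation ring, $\pi_v$ for a uniformizer and $q_v$ for the order of the residue field. We take $\mu$ to be the product of Haar measures $\mu_v$ on $K_v$, with $\mu_v(\OO_v)=1$ for non-Archimedean $v$. The norm of an idele $g\in\ak^*$ is $N(g)=\prod_v\|g_v\|_v$, where $\|\cdot\|_v$ is the normalized absolute value, so that $\mu(gA)=N(g)\mu(A)$. We use two standard facts, see \cite[Chapters~IV and~VII]{We}.

\begin{enumerate}
\item[(A)] The subgroup $K\subset\ak$ is discrete and cocompact, and $N(k)=1$ for all $k\in K^*$.
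\item[(B)] The product $\zeta_K(s)=\prod_v(1-q_v^{-s})^{-1}$ over the non-Archimedean places converges for $s>1$, and $\zeta_K(s)\to\infty$ as $s\downarrow1$.
\end{enumerate}
The second half of (B) will also be recovered from our formulas in Section~\ref{s4.1}.

\smallskip

We first restate the theorem in terms of integrals. Let $S$ be a finite nonempty set of places containing the Archimedean ones, and put
$$
K_S:=\prod_{v\in S}K_v,\qquad \mu_S:=\prod_{v\in S}\mu_v,\qquad R_S:=\prod_{v\notin S}\OO_v.
$$
The sets $K_S\times R_S$ are open and closed in $\ak$, increase with $S$, and exhaust $\ak$. By a \emph{test function} we mean a function on $\ak$ of the form $\varphi=\varphi_S\otimes1_{R_S}$, for some $S$ and some $\varphi_S\in C_c(K_S)$. Since $1_{\OO_v}\in C_c(K_v)$, the set $S$ can always be enlarged, so the test functions form a linear subspace of $C_c(\ak)$. This subspace is dense in $L^1(\ak,\mu)$, because functions of finitely many coordinates are dense in each $L^1(K_S\times R_S)$, and $C_c(K_S)$ is dense in $L^1(K_S)$ for each $S$.

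\begin{theorem}\label{tmain2}
Let $f$ be a Borel function on $\ak$ such that $|f|\le1$ and $f(kx)=f(x)$ for all $k\in K^*$ and all $x\in\ak$. If $\varphi$ is a test function with $\int\varphi\,d\mu=0$, then $\int f\varphi\,d\mu=0$.
\end{theorem}

The proof occupies the next two sections. In Section~\ref{s2} we evaluate sums over the orbits of ideles of small norm, and in Section~\ref{s3} we express $\int f\varphi\,d\mu$ through these sums. Section~\ref{s4} contains remarks that are not needed for the proof.

\smallskip

Let us check that Theorem~\ref{tmain2} implies Theorem~\ref{tmain1}. Choose a Borel set $B$ that differs from $E$ by a null set. As $K^*$ is countable, the invariant Borel set $\bigcap_{k\in K^*}kB$ also differs from $E$ by a null set. Let $f$ be its characteristic function. On the space of test functions the functional $\varphi\mapsto\int f\varphi\,d\mu$ vanishes on the kernel of $\varphi\mapsto\int\varphi\,d\mu$. Hence there is a constant $c$ such that $\int(f-c)\varphi\,d\mu=0$ for all test functions $\varphi$. By density, $f=c$ almost everywhere.

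\bigskip

\section{Riemann sums on the adeles}\label{s2}

Using (A), fix a relatively compact Borel set $D\subset\ak$ whose translates $k+D$, $k\in K$, partition $\ak$.

\begin{lemma}\label{lmink}
For every neighbourhood $U$ of $0$ in $\ak$ there is $\delta>0$ such that $K^*g$ meets $U$ for every idele $g$ with $N(g)<\delta$.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $V$ of $0$ with $V-V\subset U$, and put $\delta=\mu(V)/\mu(D)$. If $N(g)<\delta$, then $\mu(g^{-1}V)>\mu(D)$, so two distinct points of $g^{-1}V$ are congruent modulo $K$. Their difference $k\in K^*$ satisfies $kg\in V-V\subset U$.
\end{proof}

\begin{proposition}\label{priemann}
For every $\varphi\in C_c(\ak)$ we have
$$
N(g)\sum_{k\in K^*}\varphi(kg)\to\frac1{\mu(D)}\int_{\ak}\varphi\,d\mu\qquad\text{as}\ \ N(g)\to0,\ \ g\in\ak^*.
$$
\end{proposition}

\begin{proof}
Let $g_n$ be ideles with $N(g_n)\to0$. The left side depends only on the coset $K^*g$, so by Lemma~\ref{lmink} we may assume that $g_n\to0$ in $\ak$. Since $D$ is relatively compact, any neighbourhood of $0$ then contains $g_nD$ for all large $n$.

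The sets $kg_n+g_nD$, $k\in K$, partition $\ak$, and each has measure $N(g_n)\mu(D)$. Let $\varphi_n$ be the function equal to $\varphi(kg_n)$ on $kg_n+g_nD$. By uniform continuity, $\varphi_n\to\varphi$ uniformly, and for large $n$ the functions $\varphi_n$ vanish outside a fixed compact set. Therefore
$$
\mu(D)N(g_n)\sum_{k\in K}\varphi(kg_n)=\int\varphi_n\,d\mu\to\int\varphi\,d\mu.
$$
The contribution of $k=0$ tends to zero.
\end{proof}

\bigskip

\section{Factorization of the Haar measure}\label{s3}

Fix a set $S$ as in Section~\ref{s1}. For $s>0$ and $v\notin S$, let $\nu_{s,v}$ be the unique $\OO_v^*$-invariant probability measure on $\OO_v$ such that
$$
\nu_{s,v}(\pi_v^n\OO_v^*)=(1-q_v^{-s})q_v^{-ns}\qquad\text{for}\ \ n\ge0,
$$
and let $\nu_s:=\prod_{v\notin S}\nu_{s,v}$. In particular, $\nu_1$ is the additive Haar measure of $R_S$, and $\mu=\mu_S\times\nu_1$ on $K_S\times R_S$. For two measures $\nu$ and $\rho$ on a ring, denote by $\nu*\rho$ the image of $\nu\times\rho$ under \emph{multiplication}. Theorem~\ref{tmain2} requires only the case $\beta=1$ of the following lemma.

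\begin{lemma}\label{lfactor}
If $0<\beta<s$, then $\nu_\beta=\nu_s*\rho$ for a probability measure $\rho$ on $R_S$.
\end{lemma}

\begin{proof}
Fix $v\notin S$, and put $b=q_v^{-\beta}$ and $c=q_v^{-s}$. Since $0<c<b<1$, the power series
$$
\sum_{n\ge0}r_nz^n:=\frac{1-b}{1-c}\cdot\frac{1-cz}{1-bz}=\frac{1-b}{1-c}\left(1+\frac{(b-c)z}{1-bz}\right)
$$
has nonnegative coefficients with sum $1$. Let $\rho_v$ be the probability measure with mass $r_n$ at $\pi_v^n$. The measure $\nu_{s,v}*\rho_v$ is $\OO_v^*$-invariant, and the masses it gives to the sets $\pi_v^n\OO_v^*$ have generating function
$$
\frac{1-c}{1-cz}\sum_{n\ge0}r_nz^n=\frac{1-b}{1-bz}.
$$
Thus $\nu_{s,v}*\rho_v=\nu_{\beta,v}$, and we take $\rho=\prod_{v\notin S}\rho_v$.
\end{proof}

For $s>1$ denote by $\rho_s$ the measure given by the lemma for $\beta=1$. Put
$$
N_S(x):=\prod_{v\in S}\|x_v\|_v,\qquad\zeta_S(s):=\prod_{v\notin S}(1-q_v^{-s})^{-1}.
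$$
Let $d^*g$ be the Haar measure on $\ak^*$ that is the product of $N_S^{-1}d\mu_S$ on $K_S^*$ and of the Haar measures on $K_v^*$, $v\notin S$, giving mass $1$ to $\OO_v^*$. We regard an element $a\in R_S$ as an adele by setting $a_v=1$ for $v\in S$.

\begin{corollary}\label{cformula}
For any $s>1$, any test function $\varphi=\varphi_S\otimes1_{R_S}$ and any bounded Borel function $f$ on $\ak$,
\begin{equation}\label{eformula}
\int_{\ak}f\varphi\,N_S^{s-1}\,d\mu=\frac1{\zeta_S(s)}\int_{R_S}\left(\int_{\ak^*}f(ag)\varphi(g)N(g)^s\,d^*g\right)d\rho_s(a).
\end{equation}
The integrals converge absolutely, and
\begin{equation}\label{eabs}
Z(s):=\int_{\ak^*}|\varphi(g)|N(g)^s\,d^*g=\zeta_S(s)\int_{\ak}|\varphi|\,N_S^{s-1}\,d\mu<\infty.
\end{equation}
\end{corollary}

\begin{proof}
Consider the subsets $\prod_{v\notin S}\pi_v^{n_v}\OO_v^*$ of $R_S$, where $n_v\ge0$ and $n_v=0$ for all but finitely many $v$. On each of them $\nu_s$ is the $\prod_{v\notin S}\OO_v^*$-invariant measure of mass $\zeta_S(s)^{-1}\prod_{v\notin S}q_v^{-n_vs}$. These masses add up to $1$, so $\nu_s$ has no mass elsewhere. It follows that the measure $(N_S^{s-1}\mu_S)\times\nu_s$ on $K_S\times R_S$ is carried by the ideles in this set, and there it equals $\zeta_S(s)^{-1}N(g)^s\,d^*g$. Integrating $|\varphi|$ gives \eqref{eabs}. We also see that the right side of \eqref{eformula} is
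$$
\int_{R_S}\int_{R_S}\int_{K_S}f(x,ay)\varphi_S(x)N_S(x)^{s-1}\,d\mu_S(x)\,d\nu_s(y)\,d\rho_s(a).
$$
This equals the left side, since $\nu_s*\rho_s=\nu_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain2}]
Write $\varphi=\varphi_S\otimes1_{R_S}$. We may assume that $\varphi\ne0$, so that $\int|\varphi|\,d\mu>0$, while $\int\varphi\,d\mu=0$. Fix $\eps>0$. Proposition~\ref{priemann}, applied to $\varphi$ and to $|\varphi|$, gives $\delta\in(0,1)$ such that
$$
\Big|\sum_{k\in K^*}\varphi(kg)\Big|\le\eps\sum_{k\in K^*}|\varphi(kg)|\qquad\text{whenever}\ \ N(g)<\delta.
$$

Let $1<s\le2$ and $a\in R_S$. We split the inner integral in \eqref{eformula} at $N(g)=\delta$. Let $F$ be a Borel fundamental domain for the action of the discrete subgroup $K^*\subset\ak^*$ on $\{g\in\ak^*:N(g)<\delta\}$. As $g\mapsto f(ag)N(g)^s$ is $K^*$-invariant,
\begin{align*}
\Big|\int_{N(g)<\delta}f(ag)\varphi(g)N(g)^s\,d^*g\Big|
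&=\Big|\int_Ff(ag)N(g)^s\sum_{k\in K^*}\varphi(kg)\,d^*g\Big|\\
&\le\eps\int_FN(g)^s\sum_{k\in K^*}|\varphi(kg)|\,d^*g\le\eps Z(s).
\end{align*}
If $N(g)\ge\delta$, then $N(g)^s\le\delta^{-1}N(g)^2$, so the rest of the inner integral is at most $\delta^{-1}Z(2)$ in absolute value. Neither bound depends on $a$, and $\rho_s$ is a probability measure. Hence \eqref{eformula} and \eqref{eabs} give
$$
\Big|\int f\varphi\,N_S^{s-1}\,d\mu\Big|\le\eps\int|\varphi|\,N_S^{s-1}\,d\mu+\frac{Z(2)}{\delta\,\zeta_S(s)}.
$$
Now let $s\downarrow1$. By (B) the last term tends to zero. On the support of $\varphi$ the function $N_S$ is bounded and almost everywhere nonzero, so dominated convergence yields $|\int f\varphi\,d\mu|\le\eps\int|\varphi|\,d\mu$. As $\eps$ was arbitrary, $\int f\varphi\,d\mu=0$.
\end{proof}

\bigskip

\section{Remarks}\label{s4}

\subsection{}\label{s4.1}
Fact (B) requires no analytic continuation. Convergence for $s>1$ follows by comparison with the Euler product for $\Q$ or $\F_q(t)$, since the number of places of $K$ above a place of such a subfield is bounded by the degree. Divergence is a consequence of Proposition~\ref{priemann}. Indeed, take a nonzero test function $\varphi\ge0$. For suitable $c,\delta>0$ we have $N(g)\sum_{k\in K^*}\varphi(kg)\ge c$ on the subset $\{N<\delta\}$ of $\ak^*/K^*$. This subset has infinite Haar measure, as it contains infinitely many disjoint translates of the open set $\{1/2<N<2\}$. Thus $\int_{\ak^*}\varphi N\,d^*g=\infty$. By Fatou's lemma $Z(s)\to\infty$ as $s\downarrow1$, and then $\zeta_S(s)\to\infty$ by \eqref{eabs}.

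\subsection{}
The proof covers the whole critical interval of the Bost--Connes system. For $0<\beta\le1$ let $\mu^{(\beta)}$ be the measure on $\ak$ obtained from $\mu$ by replacing $\mu_v$, at every non-Archimedean place, by
$$
\frac{1-q_v^{-\beta}}{1-q_v^{-1}}\,\|x\|_v^{\beta-1}\,d\mu_v(x).
$$
Then \emph{the action of $K^*$ on $(\ak,\mu^{(\beta)})$ is ergodic.} For number fields this was asked in \cite[Section~2]{N2}, and it is pointed out in \cite[Section~5.4]{LN} that the method of that paper can be adapted to all $\beta\in(0,1]$.

To prove it, note that on $K_S\times R_S$ the measure $\mu^{(\beta)}$ is equivalent to $\mu_S\times\nu_\beta$. If $\rho_s$ is chosen by Lemma~\ref{lfactor} so that $\nu_s*\rho_s=\nu_\beta$, then Corollary~\ref{cformula} and the proof of Theorem~\ref{tmain2} hold verbatim with $\mu_S\times\nu_\beta$ in place of $\mu$. So for a bounded invariant Borel function $f$, the function
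$$
f_S(x):=\int_{R_S}f(x,y)\,d\nu_\beta(y)
$$
satisfies $\int f_S\varphi_S\,d\mu_S=0$ for all $\varphi_S\in C_c(K_S)$ with $\int\varphi_S\,d\mu_S=0$. Hence $f_S$ is constant almost everywhere, for every $S$. Now fix $S$, and equip $K_S\times R_S$ with the product of a probability measure equivalent to $\mu_S$ and of $\nu_\beta$. For $T\supset S$, the conditional expectation of $f$ given the coordinates in $T$ is the restriction of $f_T$, so it is constant. By martingale convergence, $f$ is constant almost everywhere on $K_S\times R_S$, and these sets exhaust $\ak$.

For $K=\Q$ this ergodicity is equivalent to the assertion that the corresponding KMS$_\beta$-state of the Bost--Connes system is a factor state of type III$_1$, see \cite{N1,N2}. That assertion is therefore obtained without the prime number theorem or Dirichlet's theorem.

\subsection{}
It may seem surprising that no nonvanishing theorem is needed. Neshveyev observed in \cite[Remarks]{N1} that ergodicity for $K=\Q$ forces the product
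$$
\prod_p\left|\frac{1-p^{-1}}{1-\chi(p)p^{-1-it}}\right|
$$
to diverge to zero for every Dirichlet character $\chi$ and every real $t$, unless $\chi$ is principal and $t=0$. Taking logarithms, one sees that this condition is equivalent to $\sum_p(1-\operatorname{Re}(\chi(p)p^{-it}))/p=\infty$, and hence to $L(s+it,\chi)/\zeta(s)\to0$ as $s\downarrow1$. It thus asks for an upper bound on the $L$-function, not a lower bound. The estimate in Section~\ref{s3} is an upper bound of this kind. It shows that for a test function $\varphi$ of integral zero,
$$
\frac1{\zeta_S(s)}\int_{\ak^*}h(g)\varphi(g)N(g)^s\,d^*g\to0\qquad\text{as}\ \ s\downarrow1,
$$
uniformly over all Borel functions $h$ on $\ak^*/K^*$ with $|h|\le1$. When $h$ is a character, the integral is Tate's zeta integral. The uniformity in $h$ allows us to take $h(g)=f(ag)$ and to dispense with characters altogether.

\bigskip

\end{document}
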